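\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\proof}{\textit{Proof}\textrm{. }}
\newcommand{\epr}{\hfill$\diamondsuit$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{On the identities of the generic algebra of $M_{11}(E)$ in two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $E$ be the infinite dimensional Grassmann algebra over a field of characteristic 0, and let $F$ be the generic algebra in two generators of the verbally prime algebra $M_{11}(E)$. Koshlukov and de Mello proved that the identities of $F$ follow from $[[t_1,t_2][t_3,t_4],t_5]$, $[t_1,t_2][t_3,t_4][t_5,t_6]$ and the standard polynomial $s_4$. Their proof rests on a study of the centre of $F$, on a long computation with generic matrices, and on Popov's description of the proper cocharacters of $M_{11}(E)$.

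In this paper we give a short elementary proof which needs none of these. Diagonalising one generator, we replace $F$ by an algebra of dimension 6. The identities having a repeated variable are then found by two substitutions, and this leaves only the standard polynomials to consider. As an application we show that $F$ is PI equivalent to a 5-dimensional algebra of upper triangular matrices over every infinite field of characteristic different from 2, answering a question of Koshlukov and de Mello.
\end{abstract}

Let $K$ be a field of characteristic 0, and let $E=E_0\oplus E_1$ be the Grassmann algebra on countably many generators, split into its even and odd parts. The $2\times 2$ matrices having even entries on the diagonal and odd entries off it form the algebra $M_{11}(E)$. It is one of the verbally prime algebras on which Kemer's structure theory of T-ideals is built, see \cite{kemerbook}. Popov \cite{popov} found a basis of its identities, and decomposed its proper multilinear polynomials into irreducible modules over the symmetric groups. Berele \cite{berele} realised its relatively free algebras by means of generic matrices with supercommuting entries.

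The relatively free algebra $F$ of rank 2 satisfies more identities than $M_{11}(E)$ does. Koshlukov and de Mello described the centre of $F$ in \cite{centre}, and they proved in \cite{km} that the T-ideal of $F$ is generated by
\begin{equation}
\label{basisF}
[[t_1,t_2][t_3,t_4],t_5], \qquad [t_1,t_2][t_3,t_4][t_5,t_6], \qquad s_4(t_1,t_2,t_3,t_4).
\end{equation}
They derived the first two identities from the results of \cite{centre}, and verified the third by a computation of several pages. Then they went through the irreducible modules in Popov's decomposition and decided which of them survive. Comparing their basis with one found by Gordienko \cite{gordienko}, they concluded that $F$ is PI equivalent to a 5-dimensional algebra $A_1$ of triangular matrices, and they asked whether this is still so over infinite fields of characteristic $p>2$. Later Gon\c{c}alves and de Mello \cite[Theorem 15]{gm} observed, as a consequence of the module decomposition in \cite{km}, that $F$ is also PI equivalent to the algebra $A=M_{11}(E^{(2)})$, where $E^{(2)}$ is the Grassmann algebra on two generators. See \cite{my} for related work.

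In this paper we prove the theorem of Koshlukov and de Mello by going in the opposite direction. First we obtain the PI equivalence of $F$ and $A$ directly, from one specialisation and one conjugation. In $A$ the identities (\ref{basisF}) can be checked at sight. In order to show that they form a basis we set two variables of a multilinear identity equal. The two copies of the repeated variable can be moved to the beginnings of the (at most two) commutators in each term, and this gives a normal form whose coefficients are read off in $A$. It follows that every proper multilinear identity is alternating modulo (\ref{basisF}), hence it reduces to a multiple of a standard polynomial. The only result we quote in the proof is the usual reduction to proper multilinear polynomials. The same approach recovers Gordienko's basis for $A_1$ and answers the above question.

The tools themselves are old. The diagonalisation of a generic supermatrix is classical, see \cite{berezin}. The way we reorder and evaluate commutators is the one used for upper triangular matrices, see \cite[Section 5.2]{drenskybook}. The last step is an elementary form of the fact that every irreducible $S_n$-module, except for the sign module, has a non-zero vector fixed by a transposition.

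\section{Preliminaries}

All algebras are associative and have a unit, and $K$ is of characteristic 0 unless we say otherwise. We write $K\langle T\rangle$ for the free algebra on $T=\{t_1,t_2,\dots\}$, and $T(B)$ for the T-ideal of the identities of an algebra $B$. Two algebras with the same T-ideal are PI equivalent. We put $[a,b]=ab-ba$ and $[a_1,\dots,a_k]=[[a_1,\dots,a_{k-1}],a_k]$. The standard polynomial of degree $n$ is $s_n=\sum_{\sigma\in S_n}(-1)^\sigma t_{\sigma(1)}\cdots t_{\sigma(n)}$.

By a \textsl{commutator} in $K\langle T\rangle$ we mean an element $[a_1,\dots,a_k]$ where $k\ge 2$ and the $a_i$ are variables. The entries $a_1$, $a_2$ form its \textsl{head}, and the remaining ones form its \textsl{tail}. A polynomial is \textsl{proper} if it is a linear combination of products of commutators. In characteristic 0 the T-ideal of a unitary algebra is generated by the proper multilinear polynomials it contains, see \cite[Proposition 4.3.3]{drenskybook}.

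If $B$ is a finite dimensional algebra and $Z$ is a commutative algebra, both over an infinite field $K$, then
\begin{equation}
\label{scalars}
T(B)\subseteq T(Z\otimes B).
\end{equation}
Indeed, in a basis of $B$ the coordinates of a value of $f$ are polynomials over $K$ in the coordinates of the arguments. When $f\in T(B)$ these polynomials vanish on $K$, so they are zero, and they vanish on $Z$ too.

\section{The generic algebra and its 6-dimensional quotient}

In this section $K$ may be any infinite field of characteristic different from 2. Let $X=\{x_1,x_2,x_1',x_2'\}$ and $Y=\{y_1,y_2,y_1',y_2'\}$, let $E(Y)$ be the Grassmann algebra generated by $Y$, and put $K[X;Y]=K[X]\otimes E(Y)$. As in \cite{km}, $F=K[C_1,C_2]$ is the subalgebra of $M_2(K[X;Y])$ generated by
\[
C_1=\begin{pmatrix} x_1&y_1\\ y_1'&x_1'\end{pmatrix}, \qquad
C_2=\begin{pmatrix} x_2&y_2\\ y_2'&x_2'\end{pmatrix}.
\]
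We embed $K[X;Y]$ in $R=K(X)\otimes E(Y)$, the Grassmann algebra on $Y$ over the field of rational functions $K(X)$. Its even part $R_0$ is central, and the elements of its odd part $R_1$ anticommute and have square zero. Defining $M_{11}(R)$ in the same way as $M_{11}(E)$, we have $F\subseteq M_{11}(R)$.

\begin{lemma}
\label{diag}
There is an invertible element $P$ of $M_{11}(R)$ such that $P^{-1}C_1P$ is diagonal.
\end{lemma}

\proof
Put $\delta=x_1'-x_1$, $\omega=y_1y_1'/\delta$, and $P=\begin{pmatrix} 1&y_1/\delta\\ -y_1'/\delta&1\end{pmatrix}$. Then $(P-1)^3=0$, so $P$ is invertible in $M_{11}(R)$. Since $y_1\omega=y_1'\omega=0$ we have
\[
C_1P=\begin{pmatrix} x_1-\omega& x_1'y_1/\delta\\ -x_1y_1'/\delta& x_1'-\omega\end{pmatrix}
=P\begin{pmatrix} x_1-\omega&0\\ 0&x_1'-\omega\end{pmatrix},
\]
as required.
\epr

Let $E^{(2)}$ be the Grassmann algebra on two generators $\xi$, $\eta$. The algebra $A=M_{11}(E^{(2)})$ has the basis $1$, $e$, $u$, $v$, $uv$, $vu$ where
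\[
e=\begin{pmatrix} 1&0\\ 0&0\end{pmatrix}, \qquad
u=\begin{pmatrix} 0&\xi\\ 0&0\end{pmatrix}, \qquad
v=\begin{pmatrix} 0&0\\ \eta&0\end{pmatrix}.
\]
Its multiplication is determined by
\begin{equation}
\label{table}
e^2=e, \quad eu=u, \quad ve=v, \quad ue=ev=u^2=v^2=uvu=vuv=0.
\end{equation}

\begin{proposition}
\label{FA}
The algebras $F$ and $A$ are PI equivalent.
\end{proposition}

\proof
Map $K[X;Y]$ to $E^{(2)}$ by $x_1\mapsto 1$, $y_2\mapsto\xi$, $y_2'\mapsto\eta$, sending the other five generators to 0. Then $C_1\mapsto e$ and $C_2\mapsto u+v$. These two elements generate $A$ because $e(u+v)=u$. Thus $A$ is a homomorphic image of $F$, and $T(F)\subseteq T(A)$.

Conversely, take $P$ from Lemma~\ref{diag}, and let $\beta$, $\gamma\in R_1$ be the $(1,2)$ and $(2,1)$ entries of $P^{-1}C_2P$. The homomorphism $E^{(2)}\to R$ given by $\xi\mapsto\beta$, $\eta\mapsto\gamma$ induces a homomorphism $\psi\colon A\to M_{11}(R)$. As $R_0$ is central, $r\otimes a\mapsto r\psi(a)$ is a homomorphism $R_0\otimes A\to M_{11}(R)$. Its image contains all diagonal matrices of $M_{11}(R)$, and also $\psi(u+v)$, which is the off-diagonal part of $P^{-1}C_2P$. Hence the image contains $P^{-1}C_1P$ and $P^{-1}C_2P$, and with them the algebra $P^{-1}FP\cong F$. By (\ref{scalars}) we get $T(A)\subseteq T(R_0\otimes A)\subseteq T(F)$.
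\epr

\noindent \textbf{Remark} It was pointed out in \cite[Section 3, Remark 1]{km} that splitting $C_1$ and $C_2$ into their separate entries produces an algebra on which $s_4$ does not vanish. The splitting becomes harmless once $C_1$ is diagonal, since only two odd entries are left instead of four.

\section{Some identities for the algebra $A$}

From now on $I$ is the T-ideal generated by the polynomials (\ref{basisF}), and $\equiv$ denotes congruence modulo $I$.

\begin{proposition}
\label{hold}
The polynomials (\ref{basisF}) are identities for $A$, that is $I\subseteq T(A)$.
\end{proposition}

\proof
The span $J$ of $u$, $v$, $uv$, $vu$ is an ideal and $A/J$ is commutative, so $[a,b]\in J$ for all $a$, $b\in A$. By (\ref{table}), $J^2$ is spanned by the central elements $uv$ and $vu$, and $J^3=0$. This gives the first two identities.

The polynomial $s_4$ is multilinear and alternating, so it suffices to evaluate it on four distinct basis elements. One of the four must be central, because only $e$, $u$, $v$ are not. Now the formula
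\[
s_4=[t_1,t_2]\circ[t_3,t_4]-[t_1,t_3]\circ[t_2,t_4]+[t_1,t_4]\circ[t_2,t_3],
\]
where $a\circ b=ab+ba$, shows that the value is 0.
\epr

\section{Identities with a repeated variable}

Fix $m\ge 0$ and a variable $z$ different from $t_1$, \dots, $t_m$. Let $W$ be the span of the products of commutators in $z$, $t_1$, \dots, $t_m$ in which $z$ occurs twice and each $t_i$ occurs once. It contains the polynomials
\[
g_i=[t_i,z,\dots], \qquad g_{ij}=[t_i,z][t_j,z,\dots] \quad (i\ne j).
\]
Here the dots stand for the remaining variables, if any, in some fixed order; in $g_i$ they include the second copy of $z$.

\begin{lemma}
\label{span}
The polynomials $g_i$ and $g_{ij}$ span $W$ modulo $I$.
\end{lemma}

\proof
For commutators $c$, $c'$ and variables $a$, $b$, the Leibniz rule and the Jacobi identity give
\begin{eqnarray}
{}[c,a]c'+c[c',a]&=&[cc',a]\ \equiv\ 0, \label{move}\\
{}[c,a,b]-[c,b,a]&=&c[a,b]-[a,b]c, \label{swap}\\
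{}[a,b,z]&=&[a,z,b]-[b,z,a]. \label{jacobi}
\end{eqnarray}
By (\ref{swap}) and the Leibniz rule, permuting the tail of a commutator changes it by a linear combination of products of two commutators. Products of three or more commutators lie in $I$, so there are two cases to consider.

Take first a non-zero product of two commutators in $W$. Modulo $I$ we may permute each tail, and by (\ref{move}) we may transfer entries from one tail to the other at the cost of a sign. Suppose one of the heads does not contain $z$. The other head contains $z$ at most once since $[z,z]=0$, so a copy of $z$ lies in a tail. Bring this copy immediately after the former head and apply (\ref{jacobi}). We get two products in which that head contains $z$ once, while the other head is unchanged. After doing this for both heads, if necessary, we move all tail entries to the second factor and order them. Each resulting product is some $\pm g_{ij}$.

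Now take a single non-zero commutator in $W$. By the previous case we may ignore products of two commutators, and so we may permute the tail. If the head does not contain $z$, bring $z$ to the third place and apply (\ref{jacobi}). Ordering the tails we obtain a linear combination of the $g_i$.
\epr

\begin{proposition}
\label{repeated}
If $h\in W$ is an identity for $A$ then $h\in I$.
\end{proposition}

\proof
By Lemma~\ref{span} we have $h\equiv g=\sum_i\alpha_ig_i+\sum_{i\ne j}\alpha_{ij}g_{ij}$ with coefficients in $K$, and $g\in T(A)$ by Proposition~\ref{hold}. Note that $[u,e]=-u$ and $[v,e]=v$, and that a term of $g$ vanishes whenever one of its heads becomes $[e,e]$.

Substitute $u$ for $t_i$, and $e$ for all other variables, $z$ included. Only $g_i$ survives, and we get $\pm\alpha_iu=0$. Hence all $\alpha_i=0$. Next substitute $u$ for $t_i$, $v$ for $t_j$, and $e$ for all other variables. Among the remaining terms only $g_{ij}$ and $g_{ji}$ survive, and we get $-\alpha_{ij}uv\pm\alpha_{ji}vu=0$. As $uv$ and $vu$ are linearly independent, all $\alpha_{ij}=0$. Thus $g=0$ and $h\in I$.
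\epr

\section{The identities of $F$}

\begin{theorem}[Koshlukov and de Mello \cite{km}]
\label{mainthm}
Over a field $K$ of characteristic 0, the T-ideal of $F=K[C_1,C_2]$ is generated by
\[
[[t_1,t_2][t_3,t_4],t_5], \qquad [t_1,t_2][t_3,t_4][t_5,t_6], \qquad s_4(t_1,t_2,t_3,t_4).
\]
\end{theorem}

\proof
Propositions~\ref{FA} and \ref{hold} give $I\subseteq T(A)=T(F)$. It remains to show that every proper multilinear identity $f(t_1,\dots,t_n)$ of $A$, $n\ge 2$, lies in $I$.

Let $S_n$ act by permuting the variables, and let $\tau=(i\,j)$ be a transposition. Denote by $h(z)$ the result of replacing both $t_i$ and $t_j$ in $f$ by a new variable $z$. It is a proper identity of $A$, of degree 2 in $z$ and linear in each of the other $n-2$ variables. So $h\in I$ by Proposition~\ref{repeated}, and therefore
\[
f+\tau f=h(t_i+t_j)-h(t_i)-h(t_j)\in I.
\]
The transpositions generate $S_n$, hence $\sigma f\equiv(-1)^\sigma f$ for all $\sigma\in S_n$. The alternating sum of any multilinear monomial is $\pm s_n$, so for some $\lambda\in K$ we have
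\[
n!\,f\equiv\sum_{\sigma\in S_n}(-1)^\sigma\sigma f=\lambda s_n.
\]
If $n\ge 4$ then $s_n\in I$, since $s_4\in I$ and $s_n=\sum_i(-1)^{i-1}t_is_{n-1}(t_1,\dots,\widehat{t_i},\dots,t_n)$, the hat marking an omitted variable. If $n=2$ or $3$ then $\lambda=0$, since $\lambda s_n\in T(A)$ whereas $s_2(e,u)=s_3(1,e,u)=u\ne 0$. In either case $n!\,f\in I$, and so $f\in I$.
\epr

Finally let $A_1$ be the algebra of the upper triangular $3\times 3$ matrices over $K$ with equal first and last diagonal entries. In terms of the matrix units it has the basis $e_{11}+e_{33}$, $e_{22}$, $e_{12}$, $e_{23}$, $e_{13}$. In characteristic 0 the next statement is \cite[Corollary 9]{km}, and together with Theorem~\ref{mainthm} it yields Gordienko's basis of $T(A_1)$. In characteristic $p>2$ it answers the question raised after that corollary.

\begin{corollary}
Over every infinite field of characteristic different from 2 one has $T(F)=T(A_1)$.
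\end{corollary}

\proof
By (\ref{table}) there are two homomorphisms of $A$ onto $A_1$, given by
\[
(e,u,v)\mapsto(e_{11}+e_{33},\,e_{12},\,e_{23}), \qquad (e,u,v)\mapsto(e_{22},\,e_{23},\,e_{12}).
\]
Their kernels $Kvu$ and $Kuv$ intersect trivially. Thus $A_1$ is a homomorphic image of $A$, and $A$ embeds in $A_1\times A_1$. Hence $T(A_1)=T(A)$, and Proposition~\ref{FA} applies.
\epr

\end{document}
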